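\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\mB{\mathbb B}
\def\mL{\mathbb L}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\hk{\mathsf p}
\def\1{\mathbf 1}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp threshold and critical equilibrium]{The sharp persistence threshold and the critical equilibrium for superprocesses in general random environments}
\author{Claude}
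\date{Autonomous unpublished manuscript}

\begin{abstract}
We study super-Brownian motion on $\R^d$, $d\ge3$, started from Lebesgue measure, in a Gaussian environment that is white in time and has spatial covariance $\kappa g(x-y)$. The continuous profile $g$ is only required to have a tail with uniformly small Green potential. For nonnegative profiles vanishing at infinity, this requirement is necessary for persistence. We prove that the process persists for $\kappa\le\kappa_c$ and dies out locally at an exponential rate for $\kappa>\kappa_c$. The threshold satisfies $\kappa_2<\kappa_c\le\frac d2\kappa_2$, where $\kappa_2$ is the coupling at which $\Delta+\kappa g$ acquires a bound state. At $\kappa=\kappa_c$, the equilibrium has a finite moment of order $p$ if and only if $p<1+2/d$, whatever the profile. This settles the dichotomy question of Chen, Ren and Zhao for all such profiles. Hong, Xiong and Xu had obtained the dichotomy for $g(x)=(1+|x|^2)^{-\alpha/2}$.
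\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We have two aims. The first is to decide, for a general spatially homogeneous Gaussian environment, when super-Brownian motion persists and when it dies out locally. The second is to find which moments of its equilibrium are finite, in particular at the transition.

The model is due to Mytnik \cite{Myt}. It is a scaling limit of branching Brownian motions whose offspring law is perturbed by a random field that is resampled in each generation. Let $\cC$ be a bounded continuous covariance function on $\R^d\times\R^d$, and let $W$ be the centered Gaussian field with $\bE[W(s,x)W(t,y)]=(s\wedge t)\,\cC(x,y)$. Fix $\rho>d$, and let $\cM_\rho$ be the space of measures that integrate $(1+|x|^2)^{-\rho/2}$. It contains the Lebesgue measure $m$. The superprocess $X$ is the continuous $\cM_\rho$-valued Markov process such that, for every $f\in C_c^2(\R^d)$,
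\begin{equation}\label{MP}\tag{\bf MP}
\begin{gathered}
\<f,X_t\>-\<f,X_0\>-\frac12\int_0^t\<\Delta f,X_s\>\,\d s\quad\text{is a continuous martingale}\\
\text{with quadratic variation}\quad\int_0^t\Big(\<f^2,X_s\>+\<\cC\cdot f\otimes f,X_s\otimes X_s\>\Big)\d s .
\end{gathered}
\end{equation}
Well-posedness in $\cM_\rho$ is proved in \cite[Proposition 4.1 and Theorem A.4]{CRZ}. For $f\in C_c^+(\R^d)$, the log-Laplace formula of \cite{MX,CRZ} states that
\begin{equation}\label{laplace}
\bE_\mu\e^{-\<f,X_t\>}=\bE\,\e^{-\<u^f_t,\mu\>},\qquad
\partial_tu^f=\tfrac12\Delta u^f-\tfrac12(u^f)^2+u^f\partial_tW,\quad u^f_0=f .
\end{equation}
When $X_0=m$, the law of $X_t$ converges to an invariant distribution $\pi^m$. This is \cite[Lemma 4.4]{CRZ} together with the last part of the proof of \cite[Theorem 1.3]{CRZ}, and it needs no smallness of $\cC$.

We say that $X$ \emph{persists} if $\pi^m$ has mean measure $m$. We say that $X$ \emph{dies out locally at an exponential rate} if there is $c>0$ such that, for every compact set $K$,
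\[
\bP_m\big(X_s(K)>0\text{ for some }s\ge t\big)\le C_K\e^{-ct},\qquad t\ge0 .
\]

Mytnik and Xiong \cite{MX} proved local extinction, at least in probability, when correlations decay no faster than $|x-y|^{-2}$. They conjectured persistence for weak and rapidly decaying correlations in $d\ge3$. Chen, Ren and Zhao \cite[Theorem 1.3]{CRZ} confirmed this. They showed that $X$ persists if $\cC(x,y)\le g(x-y)$ for a bounded $g\ge0$ with
\begin{equation}\label{CRZcond}
\theta(g):=\sup_x\int_{\R^d}|x-y|^{2-d}g(y)\,\d y<\frac{8(d-2)\pi^{d/2}}{d\,2^d\,\Gamma(d/2-1)} .
\end{equation}
They also proved local extinction for large multiples of a homogeneous covariance of class $C^\beta$, $\beta>1$ \cite[Theorem 1.5]{CRZ}. They conjectured that a critical value of $\theta$ separates the two behaviors \cite[Remark 1.6(ii)]{CRZ}.

The closest result to ours is that of Hong, Xiong and Xu \cite{HXX}. For the family $\kappa(1+|x-y|^2)^{-\alpha/2}$ with $\alpha>2$ and $d\ge3$, they found a finite $\kappa_c$, strictly above the second moment threshold, with persistence for $\kappa\le\kappa_c$ and exponential local extinction for $\kappa>\kappa_c$. Their proof and ours both draw on the work of Junk and Lacoin \cite{JL1,JL2,JL3} on lattice polymers in independent environments.

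\subsection{Main results}
A \emph{profile} is a continuous positive definite function $g:\R^d\to\R$ with $g(0)=1$. Put
\[
\kappa_2:=\sup\Big\{\kappa\ge0:\ \kappa\int gf^2\,\d x\le\int|\nabla f|^2\,\d x\ \text{ for all }f\in C_c^\infty(\R^d)\Big\}\in[0,\infty).
\]
Our hypothesis is
\begin{equation}\label{H}\tag{\bf H}
d\ge3\qquad\text{and}\qquad\lim_{L\to\infty}\ \sup_x\int_{|y|>L}|x-y|^{2-d}|g(y)|\,\d y=0 .
\end{equation}

\begin{theorem}\label{thm:1}
Let $\cC(x,y)=\kappa g(x-y)$ for a profile $g$ satisfying \eqref{H}. There is $\kappa_c=\kappa_c(g)$ with
\[
0<\kappa_2<\kappa_c\le\frac d2\,\kappa_2
\]
such that $X$ persists if $\kappa\le\kappa_c$, and dies out locally at an exponential rate if $\kappa>\kappa_c$.
\end{theorem}

The second result describes the equilibrium.

\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, there is a continuous decreasing bijection $p^*:(\kappa_2,\kappa_c]\to[1+2/d,\,2)$ with the following property. For $\kappa\in(\kappa_2,\kappa_c]$, every nonzero $f\in C_c^+(\R^d)$ and every $p>0$,
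\[
\int\<f,\mu\>^p\,\pi^m(\d\mu)<\infty\quad\Longleftrightarrow\quad p<p^*(\kappa).
\]
Moreover $1+\frac{2\kappa_c}{d\kappa}\le p^*(\kappa)\le1+\frac{\kappa_2}{\kappa}$. In particular, the critical equilibrium has finite moments exactly for $p<1+2/d$.
\end{theorem}

Persistence passes to inhomogeneous environments.

\begin{theorem}\label{thm:3}
Let $d\ge3$. Then $X$ persists under either of the following conditions.
\begin{enumerate}[\rm(i)]
\item $\cC(x,y)\le\kappa g(x-y)$, where $g$ is a profile satisfying \eqref{H} and $0\le\kappa<\kappa_c(g)$.
\item $\cC(x,y)\le g(x-y)$, where $g\ge0$ is bounded and Borel and $\theta(g)<4\pi^{d/2}/\Gamma(d/2-1)$.
\end{enumerate}
\end{theorem}

Part (ii) is elementary. It enlarges the constant in \eqref{CRZcond} by the factor $d2^{d-1}/(d-2)$. The last theorem does not assume \eqref{H}. In it, $P_t$ is the Brownian semigroup.

\begin{theorem}\label{thm:4}
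Let $d\ge1$ and $\cC(x,y)=\kappa g(x-y)$ for an arbitrary profile $g$.
\begin{enumerate}[\rm(i)]
\item If $\int_0^\infty P_tg(0)\,\d t=\infty$, then $\pi^m$ is concentrated on the zero measure for every $\kappa>0$.
\item If $\kappa>d\kappa_2$, then $X$ dies out locally at an exponential rate.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Let $d\ge3$, and let the profile $g$ be nonnegative and vanish at infinity. Then \eqref{H} is optimal. Indeed, $P_tg$ is positive definite, so $P_tg\le P_tg(0)$, and $\theta(g)$ is a constant multiple of $\int_0^\infty P_tg(0)\,\d t$. If this integral is finite, \eqref{H} follows from dominated convergence and the bound
\[
P_t(g\1_{\{|y|>L\}})\le P_tg(0)\wedge\sup_{|y|>L}g(y).
\]
If it is infinite, Theorem \ref{thm:4}(i) rules out persistence for every $\kappa>0$.

\item Condition \eqref{H} holds for every profile in $L^r$ with $1\le r<d/2$, and so for every compactly supported profile. It also holds if $|g(x)|\le C|x|^{-2}(\log|x|)^{-1-\eps}$ for large $|x|$, and for the product kernels $\prod_j(1+x_j^2)^{-\alpha_j/2}$ of \cite{CRW} with $\alpha_j\in(0,1)$ and $\sum_j\alpha_j>2$. The profile may change sign, and it need not be smooth or isotropic.

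\item For $g\ge0$ satisfying \eqref{H}, Theorem \ref{thm:1} proves the conjecture of \cite{CRZ} along the ray $\{\kappa g\}$, with $\theta_c=\kappa_c\theta(g)$. The value $\theta_c$ must depend on $g$. For $g=(1+|x|^2)^{-\alpha/2}$, Hardy's inequality gives $\kappa_2\ge(d-2)^2/4$, while $\theta(g)\to\infty$ as $\alpha\downarrow2$.

\item The bound $\kappa_c\le\frac d2\kappa_2$ and Theorem \ref{thm:2} go beyond the main theorems of \cite{HXX} even for the kernels treated there. The exponent $1+2/d$ is known for the partition function of the critical lattice polymer with independent disorder \cite{J1,J2,JL1}. Theorem \ref{thm:2} shows that it is changed neither by branching nor by non-integrable correlations.

\item Theorem \ref{thm:4}(ii) removes the smoothness assumption from \cite[Theorem 1.5]{CRZ} and makes the constant there explicit. We do not claim a sharp dichotomy when \eqref{H} fails. For decay of order $|x|^{-2}$, the two disorder thresholds of the associated polymer are known to differ \cite{CRW}.
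\end{enumerate}
\end{remark}

\subsection{Strategy of the proofs}
Let $Z_t$ be the total mass of the solution of the parabolic Anderson model (PAM)
\begin{equation}\label{PAM}
\partial_tv=\tfrac12\Delta v+v\,\partial_tW
\end{equation}
started from a point mass. Let $p^*$ be the largest $p$ for which $\bE Z_t^p$ grows subexponentially. The change of measure of \cite{JL1} shows that $Z_t\to0$ if $p^*<1+2/d$, and that the decay is exponential if $p^*<1+1/d$. Hypercontractivity gives $p^*\le1+\kappa_2/\kappa$ for $\kappa>\kappa_2$. Together these facts yield the explicit upper bounds on the threshold.

For $\kappa>\kappa_2$, we use a bound state of $\Delta+\kappa g$ to build a quadratic supermartingale. It shows that $Z$ stays bounded in $L^2$ until a fixed fraction of the mass enters a single unit cube. As a result, $Z$ is bounded in $L^p$ for every $p<p^*$. Quadratic functionals of this type go back to Carmona and Hu \cite{CH}, and related ones appear in \cite{JL1,HXX}.

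To identify $p^*(\kappa_c)$ we prove a finite-time criterion for $L^p$ boundedness, in the spirit of \cite{DGLT,J2}. It estimates short-range collisions in $L^p$ and the tail of $g$ in $L^2$, which is why \eqref{H} suffices. The same criterion gives $\kappa_c>\kappa_2$. There we must tell one of two critically attracting paths from a Brownian path. We do so with a quadratic statistic, an idea taken from the random walk pinning model \cite{BT,BS}. Finally, we pass from $Z$ to $X$ through a quantitative form of the linearization in \cite[Section 3]{HXX}.

Section \ref{sec:tech} contains the results on PAM that do not need \eqref{H}, and Section \ref{sec:mom} those that do. Persistence and Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec:pers}, and the extinction statements in Section \ref{sec:ext}. The quadratic statistic is constructed in Appendix \ref{app}.

We use the following notation.
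\begin{itemize}
\item $\hk_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/2t}$, $P_t\mu=\hk_t*\mu$, and $G=(-\Delta)^{-1}=\int_0^\infty P_{2t}\,\d t$.
\item $B$ and $B'$ are independent Brownian motions, independent of $W$. Their difference $D=B-B'$ has generator $\Delta$. The letters $P,E$ refer to these paths, and $\bP,\bE$ to $W$ and $X$.
\item $\mB_r$ is the open ball of radius $r$ about $0$, and $Q_z=z+[-\frac12,\frac12)^d$ for $z\in\mathbb Z^d$.
\item $\|\mu\|_1$ is the total mass of $\mu$, $N_p(\mu)=\sum_z\mu(Q_z)^p$, and $N_\infty(\mu)=\max_z\mu(Q_z)$.
\item Measures are identified with their densities. $\mL$ is the set of nonzero nonnegative functions in $L^1\cap L^2$.
\item The constants $c,C>0$ may change from line to line.
\end{itemize}

\section{Some technical results}\label{sec:tech}

\subsection{The linear equation}
In this subsection $\cC$ is arbitrary. For a finite measure $\mu$, define
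\begin{gather*}
\cE_t(B)=\exp\Big(\int_0^tW(\d s,B_s)-\frac12\int_0^t\cC(B_s,B_s)\,\d s\Big),\\
\<\varphi,v_t^\mu\>=\int E_x[\cE_t(B)\varphi(B_t)]\,\mu(\d x),\qquad Z_t^\mu=\|v_t^\mu\|_1 .
\end{gather*}
We drop the superscript when $\mu=\delta_0$. This is the Feynman--Kac solution of \eqref{PAM}. It is linear in $\mu$ and has the strong Markov property. Its mass $Z^\mu$ is a continuous positive martingale, with almost sure limit $Z^\mu_\infty$. Its density is continuous in $L^2$ for $t>0$, and also at $t=0$ if $\mu\in\mL$ (see \cite[Appendix B]{CRZ}). By Scheff\'e's lemma the same continuity holds in $L^1$. The comparison principle \cite[Appendix B]{CRZ} gives $0\le u^{\lambda f}\le\lambda v^f$.

We record four more standard facts. First, Minkowski's inequality in the path integral gives
\begin{equation}\label{mink}
\big\|\<\varphi,v_t^\mu\>\big\|_{L^p(\bP)}\le\e^{(p-1)\|\cC\|_\infty t/2}\,\<P_t\varphi,\mu\>,\qquad \varphi\ge0,\ p\ge1 .
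\end{equation}
Second, reversing both the path and the noise on $[0,t]$ gives
\begin{equation}\label{rev}
\<\varphi,v_t^f\>\overset{d}{=}\<f,v_t^\varphi\>\qquad\text{for nonnegative }f,\varphi\in L^1 .
\end{equation}
Third, suppose that $q_s(x,y)$ and the distribution $(\partial_s+\frac12\Delta_{x,y})q_s$ are bounded continuous functions. Then
\begin{equation}\label{two}
\<q_t,v^\mu_t\otimes v^\mu_t\>-\int_0^t\big\<(\partial_s+\tfrac12\Delta_{x,y}+\cC)q_s,\ v^\mu_s\otimes v^\mu_s\big\>\,\d s\quad\text{is a martingale.}
\end{equation}
For smooth $q$, apply It\^o's formula to $\cE_t(B)\cE_t(B')q_t(B_t,B'_t)$ and integrate over the paths. The general case follows by mollification. Fourth, by Kahane's convexity inequality \cite{Kah}, for $\varphi\ge0$ and $p\ge1$ the moment $\bE\<\varphi,v_t^\mu\>^p$ does not decrease when $\cC$ is replaced by a pointwise larger covariance.

For $f\in\mL$, put
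\[
S_t=\int_0^t\|v_s^f\|_2^2\,\d s,\qquad R_t=\int_0^t\|P_1v_s^f\|_2^2\,\d s\le S_t .
\]

\begin{lemma}\label{lem:energy}
There is $C$ such that $\|v_t^f\|_2^2+S_t-CR_t$ is a local supermartingale. If $R_\infty<\infty$ a.s., then $S_\infty<\infty$ and $\|v^f_t\|_2\to0$ a.s.
\end{lemma}

\begin{proof}
By It\^o's formula for variational solutions \cite[Chapter 2]{Par}, the drift of $\|v^f_t\|_2^2$ is $-\|\nabla v^f_t\|_2^2+\int\cC(x,x)v^f_t(x)^2\,\d x$. With $a=\|\cC\|_\infty+1$, Plancherel's identity gives
\[
a\|w\|_2^2\le\|\nabla w\|_2^2+a\e^a\|P_1w\|_2^2 .
\]
This proves the first claim. Stopped when $R$ reaches $n$, the local supermartingale is bounded below and therefore converges. So if $R_\infty<\infty$ a.s., then $\|v_t^f\|_2^2+S_t$ has a finite limit. Hence $S_\infty<\infty$, and $\|v_t^f\|_2^2$ converges. Being integrable in $t$, it converges to $0$.
\end{proof}

\subsection{The moment exponent}
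From here to the end of Section \ref{sec:mom}, $\cC(x,y)=\kappa g(x-y)$ for a profile $g$. We couple all values of $\kappa$ by writing $W=\sqrt\kappa\,W^1$. For fixed $t$, the map $\kappa\mapsto v_t$ is then continuous into $L^p(\bP;L^1)$ for all finite $p\ge1$.

For $p\ge1$, let $\Phi_p(t,\mu)=\bE(Z_t^\mu)^p$ and $\Phi_p(t)=\Phi_p(t,\delta_0)$. Both are nondecreasing in $t$. Minkowski's inequality and translation invariance give $\Phi_p(t,\mu)\le\|\mu\|_1^p\,\Phi_p(t)$. So $\Phi_p$ is submultiplicative, and
\[
\gamma(p):=\lim_{t\to\infty}t^{-1}\log\Phi_p(t)=\inf_{t>0}t^{-1}\log\Phi_p(t)
\]
exists. The function $\gamma$ is finite, nonnegative and convex, with $\gamma(1)=0$. Hence there is $p^*=p^*(\kappa)\in[1,\infty]$ such that $\gamma(p)=0$ if and only if $p\le p^*$.

\begin{lemma}\label{lem:peak}
Let $p\ge1$. There is $c_0>0$, uniform for bounded $\kappa$, for which the following hold.
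\begin{enumerate}[\rm(i)]
\item $\Phi_p(t,\mu)\ge c_0N_\infty(\mu)^p\,\Phi_p(t)$ for all $t\ge1$ and all $\mu$.
\item If $p\le p^*$, then $\bP(\sup_tN_\infty(v_t)>u)\le c_0^{-1}u^{-p}$ for all $u>0$.
\item The set $\{\kappa:p^*(\kappa)\ge p\}$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the noise after time $1$. Jensen's inequality and the bound $P_1\mu\ge c\mu(Q_z)\1_{Q_z}$ give
\[
\Phi_p(t,\mu)\ge\Phi_p(t-1,P_1\mu)\ge cN_\infty(\mu)^p\,\Phi_p(t-1,\1_{Q_0}).
\]
Under the same conditioning, \eqref{mink} gives $\Phi_p(t)\le C\Phi_p(t-1,\hk_1)$. Since $\sum_z\sup_{Q_z}\hk_1<\infty$, Minkowski's inequality bounds this by $C\Phi_p(t-1,\1_{Q_0})$.

(ii) For a stopping time $\tau\le T$ and $t\ge1$, part (i) gives
\[
\Phi_p(T+t)\ge\bE\,\Phi_p(t,v_\tau)\ge c_0\,\bE[N_\infty(v_\tau)^p]\,\Phi_p(t).
\]
Since $\gamma(p)=0$, this forces $\bE N_\infty(v_\tau)^p\le c_0^{-1}$. Take $\tau=T\wedge\inf\{t:N_\infty(v_t)\ge u\}$ and let $T\to\infty$.

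(iii) We have $Z_t\le C(1+t)^{2d}N_\infty(v_t)+v_t(\{|x|>t^2\})$. By \eqref{mink}, the last term is bounded in $L^p$ uniformly in $t$. So the proof of (ii) shows that $p\le p^*$ implies $\Phi_p(t)\le C(1+t)^{2dp}$, with $C$ uniform for bounded $\kappa$. This inequality passes to limits in $\kappa$.
\end{proof}

\begin{lemma}\label{lem:hyper}
The function $\kappa\mapsto\kappa(p^*(\kappa)-1)$ is nonincreasing on $(0,\infty)$. For $\kappa>\kappa_2$ we have $p^*(\kappa)\le1+\kappa_2/\kappa$.
\end{lemma}

\begin{proof}
Let $0<\kappa'<\kappa$ and $r=\sqrt{\kappa'/\kappa}$. The Ornstein--Uhlenbeck operator with correlation $r$ maps $\cE_t(B)$ at strength $\kappa$ to $\cE_t(B)$ at strength $\kappa'$. It therefore does the same to $Z_t$. By Nelson's theorem \cite{Nel}, it is a contraction from $L^p$ to $L^{p'}$ when $r^2(p'-1)=p-1$. Thus $p\le p^*(\kappa)$ implies $p'\le p^*(\kappa')$, which is the first claim.

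Now let $\kappa'>\kappa_2$ and $H=\Delta+\kappa'g$. The top $\lambda$ of the $L^2$ spectrum of $H$ is positive. At strength $\kappa'$ we have $\e^{tH}1(x)=\bE[Z_t^{\delta_x}Z_t]\le\Phi_2(t)$. The kernel of $\e^{tH}$ is symmetric and positive, so $\e^{\lambda t}\le\|\e^{tH}1\|_\infty\le\Phi_2(t)$. Hence $p^*(\kappa')<2$, and $\kappa(p^*(\kappa)-1)\le\kappa'$ for $\kappa\ge\kappa'$. Let $\kappa'\downarrow\kappa_2$.
\end{proof}

The next proof adapts the change of measure of \cite{JL1} and the finite volume argument of \cite{CV}. The lattice form of (i) is due to Junk \cite{J1}.

\begin{lemma}\label{lem:decay}
\begin{enumerate}[\rm(i)]
\item If $p^*<1+2/d$, then $Z_\infty=0$ a.s.
\item If $p^*<1+1/d$, then $\bE(Z_t^\mu)^{1/2}\le C\e^{-ct}N_{1/2}(\mu)$ for all $t$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p>p^*$. We claim that along a sequence $t\to\infty$, uniformly over probability measures $\mu$ on $Q_0$,
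\begin{equation}\label{poly}
\bE[Z_t^\mu\wedge1]\le t^{\,d/2-1/(p-1)+o(1)} .
\end{equation}
Take $p_1\in(p^*,p)$ and $0<c_1<\gamma(p_1)/p_1$. Let $Y_s$ be the total mass at time $s$ for the initial condition $\1_{Q_0}$. By Lemma \ref{lem:peak}(i), $\bE Y_s^{p_1}\ge c\,\e^{\gamma(p_1)s}$. For every large $s$ there is therefore $u\ge\e^{c_1s}$ with $\bP(Y_s\ge u)\ge u^{-p}$, since otherwise $\bE Y_s^{p_1}\le\e^{c_1p_1s}+C$. Choose an event $A\subset\{Y_s\ge u\}$, determined by the noise on $[0,s]$, with $\bP(A)=u^{-p}$. Then $\bE[Y_s;A]\ge u^{1-p}$. Put
\[
n=\lceil u^{p-1}\log^2u\rceil,\qquad t_j=j(s+1),\qquad t=t_n=u^{p-1+o(1)},\qquad r=\sqrt t\log t .
\]
Let $A_{j,z}$ be the translate of $A$ by $t_j+1$ in time and by $z\in\mathbb Z^d$ in space. Let $\cA$ be the union of these events over $0\le j<n$ and $|z|\le r$. Then
\[
\bP(\cA)\le Cnr^du^{-p}=t^{\,d/2-1/(p-1)+o(1)}.
\]

Consider the probability measure $\widetilde\bP=\cE_t(B)\,\bP\otimes P_\mu$, under which $B$ is still a Brownian motion. Let $Q_{z_j}$ be the cube containing $B_{t_j}$. Given the path and the noise up to time $t_j$, the $\widetilde\bP$-probability of $A_{j,z_j}$ equals $\bE[Z_s^\nu;A]$, where $\nu=\hk_1(\cdot+z_j-B_{t_j})\ge c\1_{Q_0}$. It is thus at least $cu^{1-p}$. The event $A_{j,z_j}$ is determined by time $t_{j+1}$. Hence
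\[
\bE[Z^\mu_t;\cA^c]=\widetilde\bP(\cA^c)\le(1-cu^{1-p})^n+P_\mu\Big(\sup_{[0,t]}|B|>r-\sqrt d\Big)\le C\e^{-c\log^2t}.
\]
Since $\bE[Z_t^\mu\wedge1]\le\bP(\cA)+\bE[Z_t^\mu;\cA^c]$, we obtain \eqref{poly}. Taking $p<1+2/d$ proves (i).

For (ii), take $p<1+1/d$. By the Cauchy--Schwarz inequality, $\bE(Z_t^\mu)^{1/2}\le(2\,\bE[Z_t^\mu\wedge1])^{1/2}$. Use Cauchy--Schwarz again for the cubes with $|z|\le r$, and Jensen's inequality for the others. This gives
\[
\bE N_{1/2}(v_t^\mu)\le Cr^{d/2}\,\bE(Z_t^\mu)^{1/2}+\sum_{|z|>r}P_\mu(B_t\in Q_z)^{1/2}
\le t^{\frac12(d-\frac1{p-1})+o(1)}+o(1).
\]
Fix $t$ for which this is at most $1/2$. Splitting an arbitrary finite measure $\mu$ into cubes, we get $\bE N_{1/2}(v_t^\mu)\le\frac12N_{1/2}(\mu)$ by subadditivity. Iterate this with the Markov property. Finally, $(Z^\mu_s)^{1/2}$ is a supermartingale and is at most $N_{1/2}(v_s^\mu)$.
\end{proof}

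\section{Moment estimates beyond the $L^2$ region}\label{sec:mom}

Throughout this section \eqref{H} holds. Since $g$ is uniformly continuous, \eqref{H} implies that $g$ vanishes at infinity. For $w\ge0$, the operator $f\mapsto G(wf)$ has norm at most $\|Gw\|_\infty$ on $L^2(w\,\d x)$ by the Schur test. Equivalently,
\begin{equation}\label{schur}
\int wf^2\,\d x\le\|Gw\|_\infty\int|\nabla f|^2\,\d x .
\end{equation}
In particular $\kappa_2>0$.

Fix an arbitrary $\bar\kappa>\frac d2\kappa_2$ and let $\kappa\le\bar\kappa$. Multiplying $\bar\kappa|g|$ by a continuous cutoff, we find $L\ge1$ and a bounded continuous $V\ge0$ such that
\begin{equation}\label{split}
\kappa|g|\le V+\bar\kappa\1_{\mB_L},\qquad GV\in C_0(\R^d),\qquad\|GV\|_\infty\le2^{-d}.
\end{equation}
Khasminskii's lemma \cite{CZ} states that if a nonnegative additive functional has mean at most $a<1$ from every starting point, then its exponential has mean at most $(1-a)^{-1}$. Hence
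\begin{equation}\label{khas}
\sup_xE_x\exp\Big(4\int_0^\infty V(D_s)\,\d s\Big)\le2 .
\end{equation}

\subsection{Bounded moments above $\kappa_2$}

\begin{lemma}\label{lem:stop}
Let $\kappa>\kappa_2$. There is $\delta>0$ such that the following hold for every $f\in\mL$.
\begin{enumerate}[\rm(i)]
\item If $\tau=\inf\{t\ge0:N_\infty(v_t^f)\ge\delta Z_t^f\}$, then $\sup_t\bE(Z^f_{t\wedge\tau})^2\le2\|f\|_1^2$.
\item If $u>\|f\|_1$ and $\sigma_u=\inf\{t:Z_t^f\ge u\}$, then $\bE S_{\sigma_u}\le C_f\,\bE\big[(u\wedge\sup_tZ_t^f)^2\big]$.
\item Almost surely, $S_\infty<\infty$ and $\|v_t^f\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because $g\in C_0$, the essential spectrum of $\Delta+\kappa g$ is $(-\infty,0]$. Because $\kappa>\kappa_2$, the top of the spectrum is an eigenvalue $\lambda>0$. It has a strictly positive eigenfunction $\psi\in C_0(\R^d)$; see \cite{Sim}. Choose $\eps>0$ so that $w:=G(2V+\eps\hk_2)\le1$, and set $q=1+w-A\psi$. For $A$ large, \eqref{split} gives
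\[
\Delta q+\kappa gq=-2V-\eps\hk_2+\kappa g(1+w)-A\lambda\psi\le-\eps\hk_2 .
\]
Let $\cQ(\mu)=\iint q(x-y)\,\mu(\d x)\mu(\d y)$. By \eqref{two}, $\cQ(v^f_t)+\eps R_t$ is a supermartingale.

Since $q$ is bounded and tends to $1$ at infinity, there is $\delta>0$ such that
\[
\tfrac23\|\mu\|_1^2\le\cQ(\mu)\le\tfrac43\|\mu\|_1^2\qquad\text{whenever }N_\infty(\mu)\le\delta\|\mu\|_1 .
\]
Part (i) is trivial if $\tau=0$. Otherwise it follows from optional stopping.

By Lemma \ref{lem:energy}, $\|v_t^f\|_2^2+S_t+C\cQ(v_t^f)$ is a local supermartingale for a suitable $C$. Since $|\cQ(\mu)|\le C\|\mu\|_1^2$, it is bounded below up to time $\sigma_u$. Therefore
\[
\bE S_{t\wedge\sigma_u}\le\|f\|_2^2+C\|f\|_1^2+C\,\bE(Z^f_{t\wedge\sigma_u})^2 .
\]
This gives (ii), because $u\wedge\sup_tZ_t^f\ge\|f\|_1>0$. Almost surely $\sigma_u=\infty$ for some integer $u$. So (iii) follows from (ii) and Lemma \ref{lem:energy}.
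\end{proof}

Applying (iii) from time $1$ onward, we see that for $\kappa>\kappa_2$ the point mass solution satisfies
\begin{equation}\label{deloc}
N_\infty(v_t)\le\|v_t\|_2\to0\quad\text{a.s.}
\end{equation}
The next result has a lattice counterpart in \cite{JL2}.

\begin{proposition}\label{prop:bdd}
Let $\kappa>\kappa_2$ and $p>1$. Then $\sup_t\Phi_p(t)<\infty$ if and only if $p<p^*$. Moreover, either $p^*=1$ or $p^*\ge1+2/d$.
\end{proposition}

\begin{proof}
Recall from Lemma \ref{lem:hyper} that $p^*<2$. For $u>1$, let $\sigma_u$ be the hitting time of $u$ by $Z$, and put $F(u)=\bP(\sigma_u<\infty)$. Let $\tau$ be the first time $t\ge\sigma_u$ at which $N_\infty(v_t)\ge\delta Z_t$. If $K>1$ and $\sigma_{Ku}<\infty$, one of the following occurs.
\begin{itemize}
\item $Z$ reaches $Ku$ during $[\sigma_u,\tau]$. Given $\sigma_u<\infty$, this has probability at most $2K^{-2}$, by Lemma \ref{lem:stop}(i) and Doob's inequality.
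\item $\tau<\infty$, $Z_\tau\le u/K$, and $Z$ reaches $Ku$ afterwards. Given $\sigma_u<\infty$, this has probability at most $K^{-2}$.
\item $\tau<\infty$ and $Z_\tau>u/K$, so that $N_\infty(v_\tau)>\delta u/K$.
\end{itemize}
By Lemma \ref{lem:peak}(ii), it follows that
\[
F(Ku)\le3K^{-2}F(u)+C_Ku^{-p^*}.
\]
Choose $K$ with $3K^{p^*-2}<1$ and iterate along $u=K^n$. We get $F(u)\le Cu^{-p^*}$. So $Z$ is bounded in $L^p$ for $p<p^*$. If $p^*>1$, then $\bE Z_\infty=1$, and Lemma \ref{lem:decay}(i) gives $p^*\ge1+2/d$.

Conversely, suppose that $\sup_t\Phi_p(t)<\infty$. Then $p\le p^*<2$ and $\sup_tZ_t\in L^p$. For $T\ge1$, now let $\tau=\inf\{t\ge T:N_\infty(v_t)\ge\delta Z_t\}$. By \eqref{deloc} and dominated convergence, we can fix $T$ so that
\[
\bE[Z_\tau^p;\tau<\infty]\le\delta^{-p}\,\bE\sup_{t\ge T}N_\infty(v_t)^p<\tfrac12 .
\]
By Lemma \ref{lem:stop}(i), $\sup_{t\le\tau}Z_t\in L^2$. Dominated convergence then gives $p'\in(p,2)$ with $\bE[Z_\tau^{p'};\tau<\infty]\le\frac12$. The strong Markov property yields
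\[
\Phi_{p'}(t)\le\bE\sup_{s\le\tau}Z_s^{p'}+\tfrac12\Phi_{p'}(t).
\]
So $\Phi_{p'}$ is bounded, and $p<p'\le p^*$.
\end{proof}

\subsection{A finite-time criterion}
For $p\in(1+2/d,2]$, define
\[
I_p(\mu)=\int_1^\infty\|P_s\mu\|_p^p\,\d s,\qquad J_T(\mu)=\int_0^T\bE\|P_1v_t^\mu\|_p^p\,\d t .
\]
Since $\|\hk_s\|_p^p=Cs^{-d(p-1)/2}$, we have $I_p(\mu)\le C_p\|\mu\|_1^p$. Likewise $J_T(\mu)\le\|\mu\|_1^pJ_T(\delta_0)$, which is finite for $T<\infty$. Hence $I_p^{1/p}$ and $J_T^{1/p}$ are Lipschitz on $L^1$. In particular, $\bE I_p(v_\ell)$ is continuous in $\kappa$.

\begin{proposition}\label{prop:crit}
There is $\eps_0=\eps_0(g,\bar\kappa)>0$ with the following property. If $\kappa\le\bar\kappa$, $p\in(1+2/d,2]$, and $\bE I_p(v_\ell)<\eps_0$ for some $\ell>0$, then $J_\infty(\delta_0)<\infty$ and $\sup_t\Phi_p(t)<\infty$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $g$ and $\bar\kappa$.

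\emph{Step 1: the tail of $g$.} Let $T^j_t$ be the semigroup on $\R^{2d}$ generated by $\frac12\Delta_{x,y}+jV(x-y)$, and let $k^j_t$ be its kernel. We use a classical argument; see \cite{Sim}. By \eqref{khas} and the Cauchy--Schwarz inequality,
\[
|T_t^2F|^2\le2\,T_t^0(F^2)\le Ct^{-d}\|F\|_2^2 .
\]
Symmetry and the semigroup property give $k_t^2\le Ct^{-d}$. The Cauchy--Schwarz inequality for the Brownian bridge then gives
\begin{equation}\label{gauss}
k_t^1\le(k_t^0\,k_t^2)^{1/2}\le C\,\hk_{2t}\otimes\hk_{2t}.
\end{equation}

\emph{Step 2: short-range collisions.} Fix $t>0$ and a bounded continuous $\varphi\ge0$. For $s\le t$, put
\[
q_s=T^1_{t-s}(\varphi\otimes\varphi),\qquad Y_s=\<q_s,v_s^\mu\otimes v_s^\mu\>,\qquad
b_s=\<\1_{\{|x-y|<L\}}q_s,v_s^\mu\otimes v_s^\mu\>\le Y_s .
\]
By \eqref{two} and \eqref{split}, the drift of $Y$ is at most $\bar\kappa b_s$. Apply It\^o's formula to the concave function $(Y+\eps)^{p/2}$. Its drift is at most $\bar\kappa(Y_s+\eps)^{p/2-1}b_s\le\bar\kappa\,b_s^{p/2}$. By \eqref{gauss},
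\[
Y_0\le C\<P_{2t}\varphi,\mu\>^2,\qquad b_s\le C\sum_z\<\1_{Q_z}P_{2(t-s)}\varphi,v_s^\mu\>^2 .
\]
Now take expectations and let $\eps\to0$. Since $Y_t=\<\varphi,v_t^\mu\>^2$ and $p\le2$, we get
\begin{equation}\label{last}
\bE\<\varphi,v_t^\mu\>^p\le C\<P_{2t}\varphi,\mu\>^p+C\int_0^t\sum_z\bE\<\1_{Q_z}P_{2(t-s)}\varphi,v_s^\mu\>^p\,\d s .
\end{equation}
Also $N_p(\nu)\le C\|P_1\nu\|_p^p$ for every $\nu$. So the choice $\varphi=1$ gives
\begin{equation}\label{mass}
\Phi_p(t)\le C+C\int_0^t\bE N_p(v_s)\,\d s\le C+CJ_t(\delta_0).
\end{equation}

\emph{Step 3: closing the estimate.} Let $\varphi\in C_c^+(\R^d)$ and $\nu(z,r)=\1_{Q_z}P_{2r}\varphi$. Take $\mu=\hk_1(\cdot-x)$ in \eqref{last} and apply \eqref{rev} on both sides:
\[
\bE\big(P_1v_t^\varphi(x)\big)^p\le C\big(P_{2t+1}\varphi(x)\big)^p+C\int_0^t\sum_z\bE\big(P_1v_s^{\nu(z,t-s)}(x)\big)^p\,\d s .
\]
Integrating over $x\in\R^d$ and $t\le T$ gives
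\[
J_T(\varphi)\le CI_p(\varphi)+CJ_T(\delta_0)\int_0^\infty N_p(P_{2r}\varphi)\,\d r\le C_1\big(1+J_T(\delta_0)\big)I_p(\varphi).
\]
By density, this holds for every nonnegative $\varphi\in L^1$. The Markov property at time $\ell$ now gives
\[
J_T(\delta_0)\le J_\ell(\delta_0)+\bE J_T(v_\ell)\le J_\ell(\delta_0)+C_1\big(1+J_T(\delta_0)\big)\,\bE I_p(v_\ell).
\]
With $\eps_0=1/(2C_1)$, we obtain $J_T(\delta_0)\le2J_\ell(\delta_0)+1$ for all $T$. Then \eqref{mass} bounds $\Phi_p$.
\end{proof}

\subsection{The criterion holds at $\kappa_2$}
In this subsection $\kappa=\kappa_2$. Write $A_t=\kappa_2\int_0^tg(D_s)\,\d s$, and let $\tau_L$ be the hitting time of $\overline\mB_L$ by $D$.

\begin{lemma}\label{lem:h}
There is $h\in C^1(\R^d)$ with $\Delta h+\kappa_2gh=0$, $h\asymp(1+|x|)^{2-d}$ and $|\nabla h|\le Ch$.
\end{lemma}

\begin{proof}
By \eqref{H}, \eqref{schur} and Rellich's theorem, $f\mapsto\int gf^2$ is weakly continuous on the unit ball of the homogeneous Sobolev space $\dot H^1\subset L^{2d/(d-2)}$. It attains its maximum $1/\kappa_2$ at some $h\ge0$, and $h$ solves the equation weakly. Since $g$ is bounded, interior regularity and Harnack's inequality show that $h\in C^1$, $h>0$, $|\nabla h|\le Ch$, and $h\to0$ at infinity.

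The process $\e^{A_t}h(D_t)$ is a martingale, and $|A_{t\wedge\tau_L}|\le\int_0^\infty V(D_s)\,\d s$. By \eqref{khas} and dominated convergence,
\[
h(x)=E_x\big[\e^{A_{\tau_L}}h(D_{\tau_L});\tau_L<\infty\big],\qquad|x|>L .
\]
Conditioned on $\tau_L<\infty$, the process $D$ up to time $\tau_L$ is the Doob transform by $G(\cdot,0)$. Under this transform, the expected total integral of $V$ is
\[
\int\frac{G(x,z)G(z,0)}{G(x,0)}V(z)\,\d z\le2^{d-2}\|GV\|_\infty\le\frac14 ,
\]
because $|x|^{d-2}\le2^{d-3}(|x-z|^{d-2}+|z|^{d-2})$. Khasminskii's lemma and Jensen's inequality now give $h(x)\asymp P_x(\tau_L<\infty)=(L/|x|)^{d-2}$.
\end{proof}

Start $B$ and $B'$ at $0$. Let $\widehat P$ be the law with density $\e^{A_t}h(D_t)/h(0)$ on paths up to time $t$. Under $\widehat P$, the process $D$ has generator $\Delta+2\nabla\log h\cdot\nabla$, and $B+B'$ is an independent Brownian motion with generator $\Delta$. The following lemma is proved in Appendix \ref{app}.

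\begin{lemma}\label{lem:test}
For every $K>0$ there are Borel sets $\cA_\ell\subset C([0,\ell];\R^d)$ such that $P(B\in\cA_\ell)\le\ell^{-K}$ and $\widehat P(B\in\cA_\ell)\to1$ as $\ell\to\infty$.
\end{lemma}

\begin{proposition}\label{prop:k2}
Let $\kappa=\kappa_2$ and $p_\ell=2-1/\log\ell$. Then $\bE I_{p_\ell}(v_\ell)\to0$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{two}, $M_t=h(0)^{-1}\iint h(x-y)\,v_t(\d x)v_t(\d y)$ has mean one. By Lemma \ref{lem:h},
\[
N_2(v_t)+I_2(v_t)\le CM_t\le CZ_t^2 .
\]
In particular, \eqref{mass} gives $\Phi_2(\ell)\le C\ell$.

Consider the probability measure on $(W,B,B')$ with density $\cE_\ell(B)\cE_\ell(B')h(D_\ell)/h(0)$. Its marginal on the noise has density $M_\ell$, and its marginal on the paths is $\widehat P$. Integrating the density over $B'$ alone gives at most $C\cE_\ell(B)Z_\ell$. Apply Lemma \ref{lem:test} with $K+1$, and split according to whether $B\in\cA_\ell$:
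\begin{equation}\label{large}
\bE[M_\ell;Z_\ell\le\ell^K]\le\widehat P(B\notin\cA_\ell)+C\ell^KP(B\in\cA_\ell)\longrightarrow0 .
\end{equation}

Fix $p_0\in(1+2/d,2)$. Write $p=p_\ell$ and $\vartheta=1/((2-p_0)\log\ell)$. For a probability measure $\nu$ and large $\ell$, H\"older's inequality gives
\[
I_p(\nu)\le I_{p_0}(\nu)^\vartheta I_2(\nu)^{1-\vartheta}\le C\big(I_2(\nu)+\ell^{-2}\big).
\]
Here $C$ is independent of $\ell$, because $\ell^{2\vartheta}$ is constant. By homogeneity,
\[
I_p(v_\ell)\le CZ_\ell^{-1/\log\ell}M_\ell+C\ell^{-2}Z_\ell^p .
\]
The last term has expectation $O(1/\ell)$. For the first term, separate the events $\{Z_\ell<1/\ell\}$, $\{1/\ell\le Z_\ell\le\ell^K\}$ and $\{Z_\ell>\ell^K\}$. This gives
\[
\bE\big[Z_\ell^{-1/\log\ell}M_\ell\big]\le C\ell^{-1}+\e\,\bE[M_\ell;Z_\ell\le\ell^K]+\e^{-K}.
\]
Let $\ell\to\infty$, using \eqref{large}, and then let $K\to\infty$.
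\end{proof}

\subsection{The critical point}
Define $\kappa_c=\sup\{\kappa\ge0:p^*(\kappa)\ge1+2/d\}$.

\begin{proposition}\label{prop:kc}
We have $\kappa_2<\kappa_c\le\frac d2\kappa_2$, and $p^*(\kappa)=1$ for $\kappa>\kappa_c$. The function $p^*$ is a continuous decreasing bijection from $(\kappa_2,\kappa_c]$ onto $[1+2/d,2)$, and it satisfies the bounds in Theorem \ref{thm:2}. If $\kappa>\kappa_2$ and $1+2/d<p<p^*(\kappa)$, then $J_\infty(\delta_0)<\infty$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:hyper} gives $\kappa_c\le\frac d2\kappa_2$. Fix a large $\ell$. By Proposition \ref{prop:k2} and continuity in $\kappa$, we have $\bE I_{p_\ell}(v_\ell)<\eps_0$ for all $\kappa$ near $\kappa_2$. For these $\kappa$, Proposition \ref{prop:crit} gives $p^*(\kappa)\ge p_\ell$. Hence $\kappa_c>\kappa_2$, and $p^*(\kappa)\to2$ as $\kappa\downarrow\kappa_2$. Proposition \ref{prop:bdd} now shows that $p^*=1$ on $(\kappa_c,\infty)$. Lemma \ref{lem:peak}(iii) and monotonicity show that $p^*$ is left-continuous, so $p^*(\kappa_c)\ge1+2/d$.

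Suppose that $\kappa>\kappa_2$ and $1+2/d<p<p^*(\kappa)$. By \eqref{deloc}, almost surely
\[
\|P_sv_\ell\|_p^p\le Z_\ell^{2-p}\|v_\ell\|_2^{2(p-1)}\longrightarrow0\qquad(\ell\to\infty).
\]
Also $\|P_sv_\ell\|_p^p\le\|\hk_s\|_p^p\sup_tZ_t^p$, which is integrable over $s\ge1$ and the noise, by Proposition \ref{prop:bdd}. So $\bE I_p(v_\ell)\to0$, and Proposition \ref{prop:crit} gives $J_\infty(\delta_0)<\infty$. By continuity in $\kappa$, it also gives $p^*(\kappa')\ge p$ for some $\kappa'>\kappa$.

This last conclusion is impossible at $\kappa=\kappa_c$, so $p^*(\kappa_c)=1+2/d$. The two bounds and strict monotonicity then follow from Lemma \ref{lem:hyper}. The same conclusion gives right-continuity on $(\kappa_2,\kappa_c)$.
\end{proof}

\section{Persistence up to the critical point}\label{sec:pers}

\subsection{Comparison of Laplace transforms}
The following lemma holds for arbitrary $\cC$. Its stopping argument is taken from \cite[Section 3]{HXX}, where it is used to identify the mean of $\pi^m$. We keep the error term in order to treat higher moments.

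\begin{lemma}\label{lem:lin}
Let $f\in C_c^+(\R^d)$ be nonzero, let $\lambda>0$, and let $\sigma$ be a stopping time of the noise. Then
\begin{equation}\label{lin}
0\le\int\e^{-\lambda\<f,\mu\>}\pi^m(\d\mu)-\bE\,\e^{-\lambda Z_\infty^f}
\le\bE\big[1\wedge\lambda Z^f_\infty;\ \sigma<\infty\big]+\frac{\lambda^2}2\,\bE S_\sigma .
\end{equation}
If $S_\infty<\infty$ a.s., then $\int\<f,\mu\>\,\pi^m(\d\mu)=\bE Z^f_\infty$.
\end{lemma}

\begin{proof}
Let $U_t=\<u_t^{\lambda f},m\>$. As in the proof of \cite[Lemma 4.4]{CRZ}, the process $U_t+\frac12\int_0^t\|u_s^{\lambda f}\|_2^2\,\d s$ is a martingale, $U_t$ converges a.s., and the integral in \eqref{lin} equals $\bE\,\e^{-U_\infty}$. Since $0\le u^{\lambda f}\le\lambda v^f$, the difference $Y_t=\lambda Z_t^f-U_t$ is nonnegative, and $\bE Y_{t\wedge\sigma}\le\frac12\lambda^2\bE S_\sigma$. Fatou's lemma gives $\bE[Y_\infty;\sigma=\infty]\le\frac12\lambda^2\bE S_\sigma$. Now \eqref{lin} follows from
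\[
0\le\e^{-U_\infty}-\e^{-\lambda Z^f_\infty}\le1\wedge Y_\infty\le1\wedge\lambda Z_\infty^f .
\]
For the last claim, take $\sigma=\inf\{t:S_t\ge n\}$ and divide \eqref{lin} by $\lambda$. Let $\lambda\to0$ and then $n\to\infty$.
\end{proof}

So $X$ persists as soon as, for every nonzero $f\in C_c^+(\R^d)$, the martingale $Z^f$ is uniformly integrable and $S_\infty<\infty$ a.s.

\subsection{Proofs for the persistent regime}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(i) Choose $\kappa'\in(\kappa\vee\kappa_2,\kappa_c)$ and $p\in(1+2/d,p^*(\kappa'))$. For $\varphi\ge0$, the moment $\bE\<\varphi,v_t^f\>^p$ does not decrease when $\cC$ is replaced by $\kappa g$, by Kahane's inequality. It does not decrease when $\kappa g$ is replaced by $\kappa'g$ either, since the Ornstein--Uhlenbeck operator contracts $L^p$. So Propositions \ref{prop:bdd} and \ref{prop:kc} give, in the environment $\cC$,
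\[
\sup_t\bE(Z_t^f)^p<\infty,\qquad\int_0^\infty\bE\|P_1v_t^f\|_p^p\,\d t<\infty .
\]
Since $\|P_1v_t^f\|_2^2\le(\sup_sZ_s^f)^{2-p}\|P_1v_t^f\|_p^p$, we get $R_\infty<\infty$ a.s. Now apply Lemmas \ref{lem:energy} and \ref{lem:lin}.

(ii) The hypothesis says that $a:=\|Gg\|_\infty<1$. By Khasminskii's lemma, $\bE(Z_t^f)^2\le\|f\|_1^2/(1-a)$. Expanding the exponential and using the Markov property of $D$, we also get
\[
\bE R_\infty\le\|f\|_1^2\,\sup_xE_x\int_0^\infty\e^{\int_0^tg(D_s)\d s}\,\hk_2(D_t)\,\d t\le\frac{\|f\|_1^2\,\|G\hk_2\|_\infty}{1-a}<\infty .
\]
We conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} for $\kappa\le\kappa_c$]
The bounds on $\kappa_c$ are in Proposition \ref{prop:kc}. The case $\kappa<\kappa_c$ is contained in Theorem \ref{thm:3}(i). At $\kappa=\kappa_c>\kappa_2$, the martingale $Z^f$ is bounded in $L^p$ for $1<p<1+2/d$, by Propositions \ref{prop:bdd} and \ref{prop:kc}. Lemma \ref{lem:stop}(iii) gives $S_\infty<\infty$ a.s. So $X$ persists, by Lemma \ref{lem:lin}.
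\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:kc}, only the statement about moments remains. It suffices to treat $1<p\le p^*<2$. For an integrable random variable $\xi\ge0$,
\[
\bE\,\xi^p=c_p\int_0^\infty\big(\bE\,\e^{-\lambda\xi}-1+\lambda\,\bE\,\xi\big)\lambda^{-1-p}\,\d\lambda .
\]
Denote the difference in \eqref{lin} by $\omega(\lambda)\in[0,1]$. The variables $Z_\infty^f$ and $\<f,\mu\>$ have the same mean $\|f\|_1$. Hence
\begin{equation}\label{momid}
\int\<f,\mu\>^p\,\pi^m(\d\mu)=\bE(Z_\infty^f)^p+c_p\int_0^\infty\omega(\lambda)\lambda^{-1-p}\,\d\lambda .
\end{equation}
By uniform integrability, $\bE(Z_\infty^f)^p=\sup_t\Phi_p(t,f)$. For $p=p^*$ this is infinite, by Lemma \ref{lem:peak}(i) and Proposition \ref{prop:bdd}.

Now let $p<p^*$, so that $\zeta:=\sup_tZ_t^f\in L^p$. For $\lambda<1/\|f\|_1$, take $\sigma=\sigma_{1/\lambda}$ in \eqref{lin}. Lemma \ref{lem:stop}(ii) gives $\omega(\lambda)\le C\,\bE[(1\wedge\lambda\zeta)^2]$. Since $\int_0^\infty(1\wedge\lambda\zeta)^2\lambda^{-1-p}\,\d\lambda=C_p\zeta^p$, the right side of \eqref{momid} is finite.
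\end{proof}

\section{Local extinction above the critical point}\label{sec:ext}

We first show that the usual hitting bound for super-Brownian motion holds in any environment.

\begin{lemma}\label{lem:hit}
Let $\cC$ be arbitrary and put $\phi(x)=\e^{-|x|}$. For every $r>0$ there is $C_r$ such that, for all $\mu\in\cM_\rho$,
\[
\bP_\mu\big(X_t(\mB_r)=0\text{ for all }t\in[1,2]\big)\ge\e^{-C_r\<\phi,\mu\>}.
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty((1,2)\times\mB_r)$. Let $w\ge0$ be the bounded solution of the deterministic problem
\[
\partial_tw+\tfrac12\Delta w=\tfrac12w^2-\psi\quad\text{on }[0,2]\times\R^d,\qquad w_2=0 .
\]
The function $w$ is smooth, and it has Gaussian decay in $x$ together with its derivatives. By a cutoff argument, \eqref{MP} extends to $w$. By It\^o's formula, the bounded process
\[
Y_t=\exp\Big(-\<w_t,X_t\>-\int_0^t\<\psi_s,X_s\>\,\d s\Big)
\]
has drift $\frac12Y_t\<\cC\cdot w_t\otimes w_t,X_t\otimes X_t\>$. This is nonnegative because $\cC$ is a covariance. So $\bE_\mu Y_2\ge\e^{-\<w_0,\mu\>}$.

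On $[0,1)$, the maximum principle gives $w_t\le2/(1-t)$. For a unit vector $\mathbf n$, the function
\[
\bar w=6\,\e^{2(2-t)}\sinh^{-2}(x\cdot\mathbf n-r)
\]
satisfies $\partial_t\bar w+\frac12\Delta\bar w\le\frac12\bar w^2$ on the half-space $\{x\cdot\mathbf n>r\}$, and it blows up at the boundary. So $w\le\bar w$ there. The two bounds give $w_0\le C_r\phi$, with $C_r$ independent of $\psi$.

Letting $\psi$ increase to infinity on $(1,2)\times\mB_r$, we get
\[
\bP_\mu\Big(\int_1^2X_t(\mB_r)\,\d t=0\Big)\ge\e^{-C_r\<\phi,\mu\>}.
\]
The claim follows because $t\mapsto X_t(\mB_r)$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} for $\kappa>\kappa_c$, and of Theorem \ref{thm:4}{\rm(ii)}]
In both cases $p^*<1+1/d$, by Proposition \ref{prop:kc} and Lemma \ref{lem:hyper} respectively. By \eqref{laplace} and comparison, $\bE_m\e^{-\<f,X_n\>}\ge\bE\,\e^{-Z_n^f}$ for $f\in C_c^+(\R^d)$. Monotone convergence extends this to $f=C_r\phi$. The Markov property and Lemmas \ref{lem:hit} and \ref{lem:decay}(ii) now give
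\begin{align*}
\bP_m\big(X_t(\mB_r)>0\text{ for some }t\in[n+1,n+2]\big)
&\le\bE\big[1-\e^{-C_rZ_n^\phi}\big]\le\bE(C_rZ_n^\phi)^{1/2}\\
&\le C\,C_r^{1/2}N_{1/2}(\phi)\,\e^{-cn}.
\end{align*}
Here $N_{1/2}(\phi)<\infty$, and $c$ does not depend on $r$. Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}{\rm(i)}]
By the first inequality in \eqref{lin}, it suffices to show that $Z_\infty^f=0$ a.s.\ for every probability density $f\in C_c^+(\R^d)$. The martingale $Y_t=\int_0^t\!\int\hk_s(x)W(\d s,x)\,\d x$ has deterministic bracket $a_t=\kappa\int_0^tP_{2s}g(0)\,\d s$, which tends to infinity. Hence $Y_t/a_t\to0$, $\bP$-a.s.

Let $\widetilde\bP$ be the law of $W(t,x)+\kappa\int_0^tg(x-B_s)\,\d s$, where $B_0$ has density $f$. By the Cameron--Martin formula, its density with respect to $\bP$ up to time $t$ is $Z_t^f$. This shift of the noise adds $y_t=\kappa\int_0^tP_sg(B_s)\,\d s$ to $Y_t$.

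Since $P_sg$ is positive definite, $|y_t|\le\kappa\int_0^tP_sg(0)\,\d s\le2a_t$. Also $E_0y_t=a_t$. By Fatou's lemma, $\xi=\limsup_ty_t/a_t$ satisfies $E_0\xi\ge1$. But $\xi$ is a tail variable of Brownian motion. It is therefore a.s.\ equal to a constant that does not depend on the starting point. Thus $\limsup_tY_t/a_t\ge1$, $\widetilde\bP$-a.s. The measures $\widetilde\bP$ and $\bP$ are mutually singular, which means that $Z_\infty^f=0$ a.s.
\end{proof}

\appendix

\section{Proof for Lemma \ref{lem:test}}\label{app}

Let $\Lambda\ge2$ be a parameter, to be fixed in Step 4. Constants do not depend on $\Lambda$ unless this is indicated. We construct an event on $[0,T]$ whose probability decays at rate at least $c\Lambda^{-2}\log\Lambda$ under $P$, but at rate at most $2\Lambda^{-2}$ under $\widehat P$.

\emph{Step 1: the statistic.} Put
\[
k(s)=\int_{\Lambda^{-2}}^1\lambda^{-1/2}\e^{-\lambda s}\,\d\lambda,\qquad
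\Xi_T=\int_0^T\!\!\int_0^tk(t-s)\,\d B_s\cdot\d B_t .
\]
With $Y_t^\lambda=\int_0^t\e^{-\lambda(t-s)}\d B_s$, It\^o's formula gives
\[
\int_0^TY_t^\lambda\cdot\d B_t=\tfrac12|Y_T^\lambda|^2+\lambda\int_0^T|Y_t^\lambda|^2\,\d t-\tfrac d2T .
\]
This identity holds for Brownian motion with any bounded drift. It shows that $\Xi_T$ is a Borel function of the increments of $B$, and that $\Xi_T\ge-dT$.

The kernel $k(|t-s|)$ is positive definite, and
\[
\int_0^\infty k(s)^2\,\d s=\iint_{[\Lambda^{-2},1]^2}\frac{\d\lambda\,\d\lambda'}{\sqrt{\lambda\lambda'}\,(\lambda+\lambda')}\le2\pi\log\Lambda .
\]
So under $P$ we can write $\Xi_T=\frac12\sum_j\lambda_j(\xi_j^2-1)$, where the $\xi_j$ are independent standard normal variables, $\lambda_j\ge0$, and $\sum_j\lambda_j^2\le4\pi dT\log\Lambda$. For $a\ge0$ we have $E\e^{-a(\xi_j^2-1)/2}\le\e^{a^2/4}$. Chernoff's bound gives, for every $\eta>0$,
\begin{equation}\label{null}
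P(\Xi_T\le-\eta T)\le\exp\Big(-\frac{\eta^2T}{4\pi d\log\Lambda}\Big).
\end{equation}

\emph{Step 2: its mean under a stationary law.} Let $\chi(x)=\exp(-\sqrt{1+|x|^2}/\Lambda)$. Let $\nu$ be the probability measure proportional to $h^2\chi^2\,\d x$, and put $b=\nabla\log(h^2\chi^2)$. The field $b$ is bounded. The operator $\mathcal L=\Delta+b\cdot\nabla$ is self-adjoint in $L^2(\nu)$, with Dirichlet form $\int|\nabla f|^2\,\d\nu$.

Under $\overline P$, let $D$ be the stationary diffusion generated by $\mathcal L$, and let $B+B'$ be an independent Brownian motion with generator $\Delta$. Then $B$ is a Brownian motion with drift $\frac12b(D_t)$. Set $\varrho(s)=\overline E[b(D_0)\cdot b(D_s)]$. By reversibility, for $s_1<s_2\le t$,
\[
\overline E\big[(B_{s_2}-B_{s_1})\cdot b(D_t)\big]
=\tfrac12\overline E\big[(D_{t-s_2}-D_{t-s_1})\cdot b(D_0)\big]
=-\tfrac12\int_{s_1}^{s_2}\varrho(t-s)\,\d s .
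\]
Consequently $\overline E\,\Xi_T=-\frac14\int_0^T\!\int_0^tk(s)\varrho(s)\,\d s\,\d t$, and
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac{\overline E\,\Xi_T}{T}=-\frac14\int_{\Lambda^{-2}}^1\lambda^{-1/2}\,\big(b,(\lambda-\mathcal L)^{-1}b\big)_{L^2(\nu)}\,\d\lambda .
\end{equation}

Since $h\asymp(1+|x|)^{2-d}$ and $d\ge3$, we have $\int_{\mB_{jr}}h^2\le Cj\int_{\mB_r}h^2$ for all $j,r\ge1$. Moreover $\chi\ge c$ on $\mB_\Lambda$, and $\chi\le\e^{-j}$ outside $\mB_{j\Lambda}$. It follows that, for $1\le r\le\Lambda$ and $j\ge1$,
\begin{equation}\label{vol}
\nu(\mB_{jr})\le Cj\,\nu(\mB_r),\qquad\nu(\mB_r)\ge cr/\Lambda .
\end{equation}
Given $\lambda\in[\Lambda^{-2},1]$, take $r=\lambda^{-1/2}$ and $F(x)=x\,(1\wedge r/|x|)^d$. This vector field is bounded and Lipschitz, and $\operatorname{div}F=d\,\1_{\mB_r}$. Integration by parts gives $(b,F)_{L^2(\nu)}=-d\,\nu(\mB_r)$. By \eqref{vol},
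\[
\int\big(\lambda|F|^2+|\nabla F|^2\big)\,\d\nu\le C\int(1\wedge r/|x|)^{2d-2}\,\d\nu\le C\nu(\mB_r).
\]
The Cauchy--Schwarz inequality for the form of $\lambda-\mathcal L$ yields
\[
\big(b,(\lambda-\mathcal L)^{-1}b\big)_{L^2(\nu)}\ge\frac{(b,F)_{L^2(\nu)}^2}{C\nu(\mB_r)}\ge\frac{c\,\lambda^{-1/2}}{\Lambda}.
\]
By \eqref{mean}, there is $c_1>0$ such that, with $\eta=c_1\Lambda^{-1}\log\Lambda$, we have $\overline E\,\Xi_T\le-2\eta T$ for all $T\ge T_0(\Lambda)$. Combining this with $\Xi_T\ge-dT$, and using \eqref{null}, we get
\begin{equation}\label{both}
\overline P(\Xi_T\le-\eta T)\ge\frac\eta d,\qquad
P(\Xi_T\le-\eta T)\le\e^{-\alpha T},\qquad\alpha:=c_2\frac{\log\Lambda}{\Lambda^2}.
\end{equation}

\emph{Step 3: return to $\widehat P$.} A subscript on $\widehat P$ will denote the initial law of $D$. The drifts of $D$ under $\overline P$ and $\widehat P_\nu$ differ by at most $2/\Lambda$. So the Girsanov density of $\overline P$ with respect to $\widehat P_\nu$ on $[0,T]$ has second moment at most $\e^{2T/\Lambda^2}$. Choose $r_0=r_0(\Lambda)$ with $\nu(\mB_{r_0}^c)\le\eta/(2d)$. By \eqref{both} and the Cauchy--Schwarz inequality,
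\[
\widehat P_\nu\big(D_0\in\mB_{r_0},\ \Xi_T\le-\eta T\big)\ge(\eta/2d)^2\,\e^{-2T/\Lambda^2}.
\]
Under $\widehat P$, the transition density of $D$ is at least $\e^{-\kappa_2s}\hk_{2s}(x-y)h(y)/h(x)$. This is bounded below for $s\in[1,2]$, $|x|\le L$ and $|y|\le r_0$. Let $\Xi_T^{(s)}$ be the statistic computed from the increments of $B$ on $[s,s+T]$. Since $\nu$ has a bounded density, the Markov property gives
\begin{equation}\label{trial}
\widehat P_x\big(\Xi_T^{(s)}\le-\eta T\big)\ge c_\Lambda\,\e^{-2T/\Lambda^2},\qquad|x|\le L,\ s\in[1,2],\ T\ge T_0(\Lambda).
\end{equation}

\emph{Step 4: repeated trials.} Fix $\Lambda$ so large that $c_2\log\Lambda\ge16(K+1)$, and put $T=\alpha^{-1}(K+1)\log\ell$. Let $\cA_\ell$ be the set of paths for which $\Xi_T^{(i)}\le-\eta T$ for some integer $i\in[1,\ell-T]$. By \eqref{null}, $P(B\in\cA_\ell)\le\ell^{-K}$. For large $\ell$, \eqref{trial} applies, and its right side is at least $c_\Lambda\ell^{-1/8}$.

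It remains to show that $D$ returns to $\overline\mB_L$ often enough. We have $h(y)^2\le C|y|^{-2}$ and $E_x|D_t|^{-2}\le C/t$. By \eqref{khas} and the Cauchy--Schwarz inequality,
\begin{equation}\label{return}
\widehat P_x(\tau_L>t)=h(x)^{-1}E_x\big[\e^{A_t}h(D_t);\tau_L>t\big]\le C(1+|x|)^{d-2}\,t^{-1/2}.
\end{equation}
Let $\varsigma_0=0$ and $\varsigma_{j+1}=\inf\{t\ge\varsigma_j+T+2:|D_t|\le L\}$. These times are finite $\widehat P$-a.s. The drift of $D$ is bounded, so $\widehat E(1+|D_{\varsigma_j+T+2}|)^{d-2}\le CT^{d-2}$. With $n=\lceil\ell^{1/4}\rceil$, \eqref{return} gives
\[
\widehat P(\varsigma_n>\ell)\le\sum_{j<n}\widehat P(\varsigma_{j+1}-\varsigma_j>\ell/n)\le CT^{d-2}n^{3/2}\ell^{-1/2}\longrightarrow0 .
\]

For each $j<n$, consider the event $\{\Xi_T^{(i)}\le-\eta T\}$ with $i=\lceil\varsigma_j\rceil+1$. It is determined by time $\varsigma_{j+1}$. By \eqref{trial}, its conditional probability given the past at time $\varsigma_j$ is at least $c_\Lambda\ell^{-1/8}$. Therefore
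\[
\widehat P(B\notin\cA_\ell)\le\widehat P(\varsigma_n>\ell)+(1-c_\Lambda\ell^{-1/8})^n\longrightarrow0 .
\]
This proves Lemma \ref{lem:test}.\qed

\end{document}
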